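\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calz}{\mathcal{Z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\title[Ordered skew fields and the Skolem--Mahler--Lech Theorem]
{Dieudonn\'e determinants, ordered skew fields, and the Skolem--Mahler--Lech Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

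\begin{document}

\begin{abstract}
Let $D$ be an ordered skew field and let $(a_n)$ be a linear recurrence sequence of order
$r$ over $D$. We prove that $\{n \mid a_n = 0\}$ is a union of single points and
arithmetic progressions whose total number is bounded in terms of $r$ alone. The same
bound holds in characteristic zero for Malcev--Neumann skew fields, free skew fields, Weyl
skew fields, and Linnell skew fields of bi-orderable groups. The proof uses Newton polygons
over non-abelian value groups to construct a homomorphism on $K_1(D(z))$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A sequence $a = (a_n)_{n \ge 0}$ in a ring $R$ is a \emph{linear recurrence sequence of
order at most $r$} if there are $c_0, \ldots, c_{r-1} \in R$ with
\[
a_{n+r} + c_{r-1}a_{n+r-1} + \cdots + c_0a_n = 0 \quad \text{for all } n \ge 0.
\]
Put $\calz(a) = \{n \mid a_n = 0\}$. A \emph{progression} in $\IN = \{0,1,2,\ldots\}$ is a
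set $s + q\IN$ with $s,q \in \IN$. We allow $q = 0$, so single points are progressions.
The Skolem--Mahler--Lech Theorem~\cite{Lech} says that $\calz(a)$ is a finite union of
progressions if $R$ is a commutative field of characteristic zero. Schmidt~\cite{Schmidt}
bounded the number of progressions by a constant $S(r)$ depending only on $r$.

The preprint~\cite{NSML} studies the problem over skew fields. Its Question~1 asks in
particular whether the theorem holds over a skew field of characteristic zero when the
relevant coefficient ring is not assumed to embed into a finite-dimensional algebra over a
field. Its Question~2 asks which hypotheses allow a twist by an automorphism of infinite
order. We answer the first question affirmatively for the skew fields listed below, with a
bound of Schmidt's type. For $r \ge 1$ put
\[
C(r) = r + r! \cdot \bigl(4r^2S(r)\bigr)^r.
\]

\begin{theorem}[Zeros of linear recurrence sequences over skew fields]\label{the:main}
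Let $F$ be a commutative field of characteristic zero. Let $D$ be one of the following:
\begin{enumerate}
\item\label{main:ordered} an ordered skew field;
\item\label{main:MN} the Malcev--Neumann skew field $F((G))$ of a bi-ordered group $G$;
\item\label{main:free} a free skew field over $F$;
\item\label{main:Linnell} the Linnell skew field $\cald(G)$ of a countable bi-orderable
group $G$, i.e., the division closure of $\IC G$ in the algebra of affiliated operators;
\item\label{main:Weyl} the skew field of fractions of a Weyl algebra over $F$, or of the
enveloping algebra of a finite-dimensional Lie algebra over $F$.
\end{enumerate}
Let $a$ be a linear recurrence sequence of order at most $r$ over $D$.

Then $\calz(a)$ is a union of at most $C(r)$ progressions.
\end{theorem}

We prove this for every skew field with the valuation-theoretic property (V) of
Definition~\ref{def:V}. We do not decide the question for arbitrary skew fields of
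characteristic zero.

The first corollary gives an answer to the part of Question~2 about automorphisms. For
semilinear maps over commutative function fields see Ghioca--Xie~\cite{Ghioca-Xie}.

\begin{corollary}[Semilinear maps]\label{cor:semilinear}
Let $\alpha$ be an order preserving automorphism of an ordered skew field $D$. Let $T$ be
an $\alpha$-semilinear endomorphism of an $r$-dimensional left $D$-vector space $V$, let
$x \in V$, and let $W \subseteq V$ be a subspace.

Then $\{n \in \IN \mid T^n(x) \in W\}$ is a union of at most $C(r)^r$ progressions.
\end{corollary}

\begin{corollary}[Matrix rings and group rings]\label{cor:matrices}
Let $R$ be a subring of a matrix ring over one of the skew fields in
Theorem~\ref{the:main}, for instance $R = FG$ for a virtually bi-orderable group $G$.

Then the zero set of any linear recurrence sequence over $R$ is a finite union of
progressions.
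\end{corollary}

For trivial $G$, case~\eqref{main:MN} is Schmidt's theorem, which we use. The other cases
cannot be reduced to it by an embedding into matrices over a field. For example, the Weyl
algebra has no non-zero finite-dimensional representation in characteristic zero.

The idea of the proof is that the leading terms of the $a_n$ with respect to a valuation
obey commutative recurrences. If these leading terms cancel along a progression, one
passes to that subsequence and starts again. The subsequence satisfies a new recurrence,
whose Newton polygon is not determined by the old one when the value group is non-abelian.
So the difficulty is to show that the process stops. We do this by proving, with the
Dieudonn\'e determinant, that the \emph{conjugacy classes} of the leading terms of the
characteristic roots depend only on the underlying $D[z]$-module.

\tableofcontents

\section{Skew fields with property (V)}\label{sec:V}

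\subsection{Review of valuations}

Let $\Gamma$ be a bi-ordered group, written multiplicatively and not necessarily abelian.
A \emph{valuation} on a skew field $D$ is an epimorphism $v \colon D^{\times} \to \Gamma$
with $v(x+y) \ge \min\{v(x),v(y)\}$, where $v(0) = \infty$. The associated $\Gamma$-graded
ring is
\[
\gr D = \bigoplus_{\gamma \in \Gamma} \gr_{\gamma} D, \qquad
\gr_{\gamma} D = \{x \mid v(x) \ge \gamma\}/\{x \mid v(x) > \gamma\}.
\]
For $x \in D^{\times}$ let $\ini(x)$ be its class in $\gr_{v(x)} D$. The non-zero
homogeneous elements of $\gr D$ form a group $\calh$, and
$\ini \colon D^{\times} \to \calh$ is an epimorphism.

\subsection{The property (V)}

\begin{definition}[Property (V)]\label{def:V}
A valuation $v$ on $D$ is \emph{admissible} if the center of $D$ contains an algebraically
closed field $k$ of characteristic zero such that:
\begin{enumerate}
\item $v$ is trivial on $k^{\times}$, and each $\gr_{\gamma} D$ is one-dimensional over $k$;
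\item\label{def:V:roots} if $\vartheta \in \calh$ and $\zeta \in k$ is a root of unity
different from $1$, then $\vartheta$ and $\zeta\vartheta$ are not conjugate in $\calh$.
\end{enumerate}
A skew field has \emph{property (V)} if it embeds into a skew field with an admissible
valuation.
\end{definition}

\begin{theorem}[Examples of skew fields with property (V)]\label{the:examples}
All skew fields listed in Theorem~\ref{the:main} have property (V).
\end{theorem}
\begin{proof}
\eqref{main:ordered} Neumann~\cite{Neumann} proved that every ordered skew field embeds
into an ordered skew field whose center contains $\IR$. So we may assume that $\IR$ is
central in $D$. Let $v$ be the natural valuation, for which $v(x) \ge v(y)$ holds if and
only if $|x| \le n|y|$ for some $n \in \IN$. Every bounded element differs from a real
number by an infinitesimal. Hence each $\gr_{\gamma} D$ is one-dimensional over $\IR$.

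On $E = D \otimes_{\IR} \IC$ put $v(x + yi) = \min\{v(x),v(y)\}$. The associated graded
ring is $(\gr D) \otimes_{\IR} \IC$. Its non-zero homogeneous elements are the elements
$\lambda \ini(x)$ with $\lambda \in \IC^{\times}$ and $0 < x \in D$, and these are closed
under multiplication. Hence $v$ is multiplicative and $E$ is a domain. Being
finite-dimensional over $D$, it is a skew field. If $\eta \in \IC^{\times}$ and
$\eta\lambda\ini(x)$ is conjugate to $\lambda\ini(x)$, then $\eta = \ini(yxy^{-1}x^{-1})$
for some $0 < y \in D$. So $\eta$ is a positive real number, and $v$ is admissible.
\\[1mm]
\eqref{main:MN} Let $k$ be the algebraic closure of $F$. Then $F((G)) \subseteq k((G))$.
The minimum of the support is a valuation on $k((G))$ with $\calh = k^{\times} \times G$.
It is therefore admissible.
\\[1mm]
\eqref{main:free} By Lewin~\cite{Lewin} a free skew field over $F$ embeds into $F((G))$
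for a bi-ordered free group $G$.
\\[1mm]
\eqref{main:Linnell} Bi-orderable groups are locally indicable. So $\cald(G)$ is a
Hughes-free skew field of fractions of $\IC G$ by~\cite{Jaikin-Lopez}. The same holds for
the division closure of $\IC G$ in $\IC((G))$. The two are isomorphic by Hughes'
uniqueness theorem~\cite{Hughes}.
\\[1mm]
\eqref{main:Weyl} The algebra is an Ore domain and remains so under extension of scalars,
so we may assume that $F = k$ is algebraically closed. Order the
Poincar\'e--Birkhoff--Witt monomials first by total degree and then lexicographically. The
leading term of a product of two monomials is their commutative product. Hence minus the
leading exponent is a valuation with values in a free abelian group, and it extends to the
skew field of fractions, see~\cite[Section~9.1]{Cohn}. The homogeneous components are
one-dimensional and $\calh$ is abelian.
\end{proof}

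\section{The divisor homomorphism}\label{sec:divisor}

In this section and the next, $D$ is a skew field with an admissible valuation
$v \colon D^{\times} \to \Gamma$. Put $\Lambda = D[z]$ for a central variable $z$, and let
$D(z)$ be its skew field of fractions.

Newton polygons of non-commutative polynomials are classical for real valuations, see for
instance~\cite{Kedlaya}. In our situation a slope gets conjugated when it passes a factor,
so we give full details.

\subsection{Slopes}

For $m \ge 1$ the map $x \mapsto x^m$ is strictly increasing on $\Gamma$. Moreover
\begin{equation}\label{eq:between}
(xy)^m \ge \min\{x^my^m,\, y^mx^m\} \quad \text{for } x,y \in \Gamma.
\end{equation}
Indeed, if $xy \le yx$, then replacing a subword $yx$ by $xy$ does not increase a word, so
$(xy)^m \ge x^my^m$. If $yx \le xy$, we get $(xy)^m \ge y^mx^m$ in the same way.

On pairs $(g,m)$ with $g \in \Gamma$ and $m \ge 1$ define a total preorder by
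\[
(h,n) \le (g,m) \Longleftrightarrow h^m \le g^n.
\]
A \emph{slope} is an equivalence class $\sigma = [g,m]$ for this preorder. One should
think of it as an $m$-th root of $g$. The slopes are totally ordered, and $\Gamma$ acts on
them by conjugation. Put
\[
\Pi_{\sigma} = \{(h,n) \in \Gamma \times \IZ \mid h^m \ge g^{-n}\}, \qquad
K_{\sigma} = \Pi_{\sigma} \cap \Pi_{\sigma}^{-1}.
\]
These sets do not depend on the representative $(g,m)$. By~\eqref{eq:between} the set
$\Pi_{\sigma}$ is a submonoid of $\Gamma \times \IZ$, and clearly
$\Pi_{\sigma} \cup \Pi_{\sigma}^{-1} = \Gamma \times \IZ$. It follows that $K_{\sigma}$ is a
subgroup which normalizes $\Pi_{\sigma}$, and that a product of two elements of
$\Pi_{\sigma}$ lies in $K_{\sigma}$ only if both factors do. We have
$(h,0) \in \Pi_{\sigma}$ if and only if $h \ge 1$. For $y = (\gamma,j)$ we have
$y\Pi_{\sigma}y^{-1} = \Pi_{\gamma\sigma\gamma^{-1}}$.

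The projection $K_{\sigma} \to \IZ$ is injective and non-zero. Hence $K_{\sigma}$ has a
unique generator of the form $(g^{-1},m)$ with $m \ge 1$. We call $(g,m)$ the
\emph{reduced pair} of $\sigma$. The representatives of $\sigma$ are precisely the pairs
$(g^e,me)$ with $e \ge 1$. In particular $\Pi_{\sigma}$ determines $\sigma$.

\subsection{Initial forms and roots}

Consider $0 \ne P = \sum_i c_iz^i \in \Lambda$. In this subsection indices run over those
$i$ with $c_i \ne 0$. Put $x_i = (v(c_i),i)$. Call $i$ \emph{$\sigma$-leading} if
$x_i^{-1}x_j \in \Pi_{\sigma}$ for all $j$. Leading indices exist. If $i$ is one of them,
then $j$ is leading if and only if $x_j \in x_iK_{\sigma}$. For $\sigma = [g,1]$ the
leading indices are those for which $v(c_i)g^i$ is minimal.

For $i < j$ put $\sigma_{ij} = [v(c_j)^{-1}v(c_i),\, j-i]$. The definitions give
\begin{equation}\label{eq:ties}
x_i^{-1}x_j \in \Pi_{\sigma} \Longleftrightarrow \sigma \ge \sigma_{ij}, \qquad
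x_j^{-1}x_i \in \Pi_{\sigma} \Longleftrightarrow \sigma \le \sigma_{ij}.
\end{equation}

Define the \emph{initial form}
\[
\ini_{\sigma}(P) = \sum_{i \ \sigma\text{-leading}} \ini(c_i)z^i \in (\gr D)[z].
\]
Let $(g,m)$ be the reduced pair of $\sigma$, let $p$ be the smallest leading index, and
choose $\theta \in \calh$ of degree $g$. Since the homogeneous components are
one-dimensional, $\ini_{\sigma}(P)$ is $\ini(c_p)z^p$ times a polynomial over $k$ in
$\theta^{-1}z^m$ with constant term $1$. As $k$ is algebraically closed, we get
\begin{equation}\label{eq:factorization}
\ini_{\sigma}(P) = \ini(c_p)z^p \cdot \prod_{\nu=1}^{d} \bigl(1 - \vartheta_{\nu}^{-1}z^m\bigr)
\end{equation}
with elements $\vartheta_{\nu} \in k^{\times}\theta$ which are unique up to permutation.

\begin{definition}[Roots and divisor]
The pairs $(\vartheta_{\nu},m)$ in~\eqref{eq:factorization} are the \emph{roots of $P$ of
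slope $\sigma$}. We call $P$ \emph{unramified} if $m = 1$ for all its roots, and then write
$\vartheta$ instead of $(\vartheta,1)$.

Let $\cala$ be the free abelian group on the pairs consisting of a conjugacy class in
$\calh$ and a positive integer. Define $\dv(P) \in \cala$ to be the sum of the classes of
the roots of $P$ of all slopes, counted with multiplicity.
\end{definition}

The sum is finite by the first part of the next lemma.

\begin{lemma}\label{lem:polygon}
Let $P$ have degree $r$.
\begin{enumerate}
\item\label{lem:polygon:count} $P$ has at most $r$ roots.
\item\label{lem:polygon:edges} Suppose $r \ge 1$ and $c_0 \ne 0$. Then there are slopes
$\sigma_1 > \cdots > \sigma_e$ and indices $0 = i_0 < i_1 < \cdots < i_e = r$ such that
$i_{j-1}$ and $i_j$ are both $\sigma_j$-leading.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{lem:polygon:count} Let $\sigma > \sigma'$, let $i$ be $\sigma$-leading and let $i'$
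be $\sigma'$-leading. Then $i \le i'$, since $i' < i$ would give
$\sigma \le \sigma_{i'i} \le \sigma'$ by~\eqref{eq:ties}. So the subintervals of $[0,r]$
spanned by the leading indices of the various slopes have disjoint interiors. The length
of such an interval is $md$ in the notation of~\eqref{eq:factorization}.
\\[1mm]
\eqref{lem:polygon:edges} Suppose that $i = i_{j-1} < r$ has been constructed. Put
$\sigma_j = \max_{l > i} \sigma_{il}$, and let $i_j$ be the largest $\sigma_j$-leading
index. If $j > 1$, then $i$ is the largest $\sigma_{j-1}$-leading index, so~\eqref{eq:ties}
gives $\sigma_j < \sigma_{j-1} \le \sigma_{li}$ for all $l < i$. Hence in every case $i$ is
$\sigma_j$-leading by~\eqref{eq:ties}. So is any $l > i$ with $\sigma_{il} = \sigma_j$.
Thus $i_j > i$.
\end{proof}

\begin{theorem}[Product formula]\label{the:product}
For non-zero $P,Q \in \Lambda$ we have
\[
\dv(PQ) = \dv(P) + \dv(Q).
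\]
\end{theorem}
\begin{proof}
Write $Q = \sum_j d_jz^j$ and $y_j = (v(d_j),j)$. Given a slope $\sigma$, choose a
$\sigma$-leading index $j$ of $Q$, and define the slope $\sigma'$ by
$\Pi_{\sigma'} = y_j\Pi_{\sigma}y_j^{-1}$. This is independent of $j$, because $y_j$ is
determined up to right multiplication by $K_{\sigma}$.

The map $\sigma \mapsto \sigma'$ is a bijection of the set of slopes. Namely, $\sigma$ is
a preimage of a given slope $\tau$ if and only if $\Pi_{\sigma} = y_j^{-1}\Pi_{\tau}y_j$ for
an index $j$ with $y_{j'}y_j^{-1} \in \Pi_{\tau}$ for all $j'$. Such an index exists, and
$y_j$ is determined up to left multiplication by $K_{\tau}$. So there is exactly one
preimage.

Next we show
\begin{equation}\label{eq:initial}
\ini_{\sigma}(PQ) = \ini_{\sigma'}(P) \cdot \ini_{\sigma}(Q).
\end{equation}
Let $i$ be $\sigma'$-leading for $P$, let $j$ be $\sigma$-leading for $Q$, and put
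$w = x_iy_j$. For all $i',j'$ we have
\[
w^{-1}x_{i'}y_{j'} = \bigl(y_j^{-1}(x_i^{-1}x_{i'})y_j\bigr) \cdot \bigl(y_j^{-1}y_{j'}\bigr)
\in \Pi_{\sigma}.
\]
This element lies in $K_{\sigma}$ if and only if $i'$ is $\sigma'$-leading and $j'$ is
$\sigma$-leading. Let $e_l = \sum_{i'+j'=l} c_{i'}d_{j'}$ be a coefficient of $PQ$. If
$e_l \ne 0$, the ultrametric inequality gives $w^{-1}(v(e_l),l) \in \Pi_{\sigma}$. If
$wK_{\sigma}$ contains an element $(\delta,l)$, then all summands of $e_l$ have value at
least $\delta$, with equality exactly for the pairs of leading indices. So the class of
$e_l$ in $\gr_{\delta} D$ is the coefficient of $z^l$ on the right side
of~\eqref{eq:initial}. For the remaining $l$ this coefficient is zero. The right side
of~\eqref{eq:initial} is non-zero, since its top coefficient lies in $\calh$. Hence the
$\sigma$-leading indices of $PQ$ are those $l$ with $(v(e_l),l) \in wK_{\sigma}$,
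and~\eqref{eq:initial} follows.

Let $\beta \in \calh$ be the lowest coefficient of $\ini_{\sigma}(Q)$. We have
\[
(1 - \vartheta^{-1}z^m)\,\beta = \beta\,\bigl(1 - (\beta^{-1}\vartheta\beta)^{-1}z^m\bigr).
\]
By~\eqref{eq:factorization} and~\eqref{eq:initial}, the roots of $PQ$ of slope $\sigma$ are
therefore the roots of $Q$ of slope $\sigma$ together with the $\beta$-conjugates of the
roots of $P$ of slope $\sigma'$. Now sum over $\sigma$.
\end{proof}

\subsection{The divisor of a module}

The group $D(z)^{\times}$ is the group of fractions of the Ore monoid
$\Lambda \setminus \{0\}$. So $\dv$ extends to $D(z)^{\times}$ by Theorem~\ref{the:product}.
Composing with the Dieudonn\'e determinant~\cite{Dieudonne} yields a homomorphism
\[
\dv \colon K_1(D(z)) \xrightarrow{\det} D(z)^{\times}/[D(z)^{\times},D(z)^{\times}] \to \cala.
\]
The polytope homomorphism of Friedl--L\"uck~\cite{Friedl-Lueck} is obtained from Newton
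polytopes in the same manner. The passage from $K_1$ to torsion modules in the next lemma
is a standard consequence of the localization sequence, see~\cite[Chapter~4]{Schofield}.
We include the short argument.

\begin{lemma}\label{lem:subquotient}
Let $Q,P_1,\ldots,P_l \in \Lambda$ be non-zero. Suppose that $\Lambda/\Lambda Q$ is a
subquotient of $\bigoplus_j \Lambda/\Lambda P_j$.

Then for every root $(\vartheta,m)$ of $Q$, some $P_j$ has a root $(\vartheta',m)$ with
$\vartheta'$ conjugate to $\vartheta$.
\end{lemma}
\begin{proof}
Let $M$ be a left $\Lambda$-module of finite dimension over $D$. Since $\Lambda$ is a
principal ideal domain, there is an exact sequence
\[
0 \to \Lambda^n \xrightarrow{B} \Lambda^n \xrightarrow{\pi} M \to 0,
\]
and $B$ is invertible over $D(z)$. Put $\dv(M) = \dv([B])$.

Let $(B',\pi')$ be another choice. Lifting $\pi$ through $\pi'$ and $\pi'$ through $\pi$
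shows that the epimorphisms $(\pi,0)$, $(\pi,\pi')$ and $(0,\pi')$ from
$\Lambda^n \oplus \Lambda^{n'}$ to $M$ differ by automorphisms of the source. Hence
$B \oplus I_{n'}$ and $I_n \oplus B'$ differ by multiplication on both sides with matrices
invertible over $\Lambda$. By the Euclidean algorithm such matrices are products of
elementary matrices and diagonal matrices with entries in $D^{\times}$. As $\dv$ vanishes
on $D^{\times}$, the element $\dv(M)$ is well-defined.

An extension of modules has a block triangular presentation matrix, so $\dv$ is additive
in short exact sequences. We have $\dv(\Lambda/\Lambda P) = \dv(P)$, and simple modules are
of this form. So all coefficients of $\dv(M)$ are non-negative. We conclude that
$\dv(Q) \le \sum_j \dv(P_j)$ holds coefficientwise.
\end{proof}

\section{Recurrence sequences}\label{sec:sequences}

In this section sequences are indexed by $\IZ$, and a progression is a set $s + q\IZ$ with
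$q \ge 0$. The sequences in $D$ form a left $\Lambda$-module with $(za)_n = a_{n+1}$. Call
$a$ \emph{recurrent} if its annihilator is non-zero. The annihilator is then $\Lambda P_a$
for a unique monic polynomial $P_a$, whose degree is the \emph{order} of $a$. The constant
term of $P_a$ is non-zero, because $z$ acts bijectively.

\subsection{Review of the commutative case}

\begin{theorem}[Schmidt~\cite{Schmidt}]\label{the:Schmidt}
There is a non-decreasing function $S(r) \ge 1$ such that the zero set of any recurrent
sequence $U \colon \IZ \to \IC$ of order at most $r$ is a union of at most $S(r)$
progressions.
\end{theorem}

One can take $S(r) = \exp(\exp(\exp(20r)))$. The theorem holds over $k$ as well, since
finitely generated subfields of $k$ embed into $\IC$.

\subsection{Subsequences}

\begin{lemma}\label{lem:subsequence}
Let $a$ be recurrent of order $r$. Let $q \ge 1$ be divisible by $m$ for every root
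$(\vartheta,m)$ of $P_a$. Fix $s \in \IZ$ and put $a'_n = a_{s+qn}$.

Then $a'$ is recurrent of order at most $r$, the polynomial $P_{a'}$ is unramified, and
each of its roots is conjugate to $\vartheta^{q/m}$ for some root $(\vartheta,m)$ of $P_a$.
\end{lemma}
\begin{proof}
The $r+1$ elements $z^{qi}a$, $0 \le i \le r$, of the $r$-dimensional $D$-vector space
$\Lambda a$ are linearly dependent. This proves the first claim.

Put $b_n = a_n$ if $n \equiv s \bmod q$, and $b_n = 0$ otherwise. A polynomial
$\sum_{j=0}^{q-1} z^jQ_j(z^q)$ annihilates $b$ if and only if each $Q_j$ annihilates $a'$,
because the sequences $z^jQ_j(z^q)b$ are supported on distinct residue classes. Hence
$P_b = P_{a'}(z^q)$. On the other hand
\[
b_n = \frac{1}{q} \sum_{\omega \in k,\ \omega^q = 1} \omega^{-s} \cdot \omega^na_n.
\]
The sequence $(\omega^na_n)$ is annihilated by $P_a(\omega^{-1}z)$, whose roots are the
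pairs $(\omega^m\vartheta,m)$ for the roots $(\vartheta,m)$ of $P_a$. Thus
$\Lambda b \cong \Lambda/\Lambda P_b$ is a subquotient of
$\bigoplus_{\omega} \Lambda/\Lambda P_a(\omega^{-1}z)$. By Lemma~\ref{lem:subquotient} every
root of $P_b$ is conjugate to one of the pairs $(\omega^m\vartheta,m)$.

Let $(\vartheta',m')$ be a root of $P_{a'}$, and let $(g',m')$ be the reduced pair of its
slope. The initial form of $P_b$ at $\sigma = [g',qm']$ arises from
$\ini_{[g',m']}(P_{a'})$ by substituting $z^q$ for $z$. Let $(g,m)$ be the reduced pair of
$\sigma$, so that $(g',qm') = (g^e,me)$ for some $e \ge 1$. Choose $\vartheta_1 \in \calh$
of degree $g$ with $\vartheta_1^e = \vartheta'$. Then
\[
1 - \vartheta'^{-1}z^{qm'} = \prod_{\zeta^e = 1} \bigl(1 - (\zeta\vartheta_1)^{-1}z^m\bigr),
\]
so $(\vartheta_1,m)$ is a root of $P_b$. Hence $\vartheta_1$ is conjugate to
$\omega^m\vartheta$ for a root $(\vartheta,m)$ of $P_a$ and some $\omega$ with
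$\omega^q = 1$. In particular $m$ divides $q$, and $g' = (g^{q/m})^{m'}$. As $(g',m')$ is
reduced, we get $m' = 1$ and $e = q/m$. Therefore $\vartheta'$ is conjugate to
$(\omega^m\vartheta)^{q/m} = \vartheta^{q/m}$.
\end{proof}

\subsection{Reduction to the residue field}

The next result is a non-archimedean relative of Poincar\'e's theorem on the growth of
solutions of linear recurrences. Its proof needs neither completeness nor Hensel's Lemma.

\begin{theorem}[Residual sequences]\label{the:residual}
Let $a \ne 0$ be recurrent of order $r$, and suppose that $P_a$ is unramified.

Then there are a set $E$ of at most $3r^2$ integers and at most $r$ non-zero recurrent
sequences $U \colon \IZ \to k$ of order at most $r$ with
\[
\calz(a) \subseteq E \cup \bigcup_U \calz(U).
\]
For each $U$ there is $\theta \in \calh$ such that $\rho\theta$ is a root of $P_a$ for every
characteristic root $\rho \in k^{\times}$ of $U$.
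\end{theorem}
\begin{proof}
Write $P_a = \sum_{i=0}^r c_iz^i$, and take $\sigma_j$ and $i_j$ from
Lemma~\ref{lem:polygon}~\eqref{lem:polygon:edges}. Each $\sigma_j$ has two leading indices
and hence carries a root. So $\sigma_j = [g_j,1]$ with $g_1 > \cdots > g_e$ in $\Gamma$. Put
\[
\ell_j(n) = g_j^{-n}\,v(a_n) \in \Gamma \cup \{\infty\}.
\]
The terms of the relation
\begin{equation}\label{eq:relation}
\sum_{i=0}^r c_ia_{n+i} = 0
\end{equation}
have the values
\begin{equation}\label{eq:values}
v(c_ia_{n+i}) = \bigl(v(c_i)g_j^i\bigr) \cdot g_j^n \cdot \ell_j(n+i).
\end{equation}
The first factor is minimal exactly for the $\sigma_j$-leading indices. No term
of~\eqref{eq:relation} can have strictly smaller value than all the others.

Call $N \in \IZ$ a \emph{$j$-descent} if $\ell_j(N) < \ell_j(n)$ for $N - r \le n < N$, and
a \emph{$j$-ascent} if $\ell_j(N) < \ell_j(n)$ for $N < n \le N + r$. We claim:
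\begin{enumerate}[(a)]
\item There is no $1$-ascent.
\item If $N$ is a $j$-descent, then $j < e$ and no $n \ge N$ is a $(j+1)$-ascent.
\end{enumerate}

The index $0$ is $\sigma_1$-leading. If $N$ were a $1$-ascent, the term $i = 0$
of~\eqref{eq:relation} for $n = N$ would have strictly smallest value
by~\eqref{eq:values}. This proves (a).

For (b) consider~\eqref{eq:relation} for $n = N - i_j$. Since $i_j$ is $\sigma_j$-leading
and $N$ is a $j$-descent, the terms with $i < i_j$ have strictly larger value than the term
$i_j$. So some term with $i > i_j$ has value at most $v(c_{i_j}a_N)$. In particular
$j < e$. Since $i_j$ is also $\sigma_{j+1}$-leading,~\eqref{eq:values} gives
$\ell_{j+1}(N + i - i_j) \le \ell_{j+1}(N)$.

Let $N'$ minimize $\ell_{j+1}$ on $\{N+1,\ldots,N+r\}$. Then
\[
\ell_{j+1}(N') \le \ell_{j+1}(n) \quad \text{for } N \le n < N',
\]
so none of these $n$ is a $(j+1)$-ascent. For such $n$ with $a_n \ne 0$ we get
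\[
v(a_{N'}) \le g_{j+1}^{N'-n}\,v(a_n) < g_j^{N'-n}\,v(a_n).
\]
Hence $\ell_j(N') < \ell_j(n)$ for $N \le n < N'$. As $N$ is a $j$-descent, this inequality
extends to $N - r \le n < N'$. Thus $N'$ is again a $j$-descent, and (b) follows by
repeating the argument.

For $n \in \IZ$ let $j(n)$ be the least $j$ such that no $N \le n$ is a $j$-descent. It
exists, as there is no $e$-descent, and it is non-decreasing in $n$. So $\IZ$ is the
disjoint union of the $e \le r$ intervals $I_j = \{n \mid j(n) = j\}$. By definition $I_j$
contains no $j$-descent. It contains no $j$-ascent either, by (a) if $j = 1$ and by (b) if
$j > 1$.

If $|I_j| \le 3r$, put $I_j$ into $E$. Suppose $|I_j| > 3r$ and consider
\[
\mu(N) = \min\{\ell_j(n) \mid N \le n < N + r\}.
\]
This lies in $\Gamma$, since $r$ consecutive zeros would force $a = 0$. If $N$ and $N+r$
belong to $I_j$, then $N$ is not a $j$-ascent and $N+r$ is not a $j$-descent. Hence both
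$\mu(N+1)$ and $\mu(N)$ equal the minimum of $\ell_j$ on $\{N,\ldots,N+r\}$. So $\ell_j$ has
the same minimum $\mu$ on all blocks of $r$ consecutive elements of $I_j$.

Choose $\theta,\beta \in \calh$ of degrees $g_j$ and $\mu$. For $n \in I_j$ write the class
of $a_n$ in $\gr_{g_j^n\mu} D$ as $u_n\theta^n\beta$ with $u_n \in k$. Among any $r$
consecutive $u_n$ one is non-zero. Write
\[
\ini_{\sigma_j}(P_a) = \ini(c_p)z^p \cdot \sum_{l=0}^{d} \lambda_l(\theta^{-1}z)^l
\]
with $\lambda_l \in k$, $\lambda_0\lambda_d \ne 0$ and $d \le r$. Let $n, n+r \in I_j$.
By~\eqref{eq:values} all terms of~\eqref{eq:relation} have value at least
$v(c_p)g_j^{n+p}\mu$. In this degree~\eqref{eq:relation} becomes
\[
\Bigl(\sum_{l=0}^d \lambda_lu_{n+p+l}\Bigr) \cdot \ini(c_p)\,\theta^{n+p}\beta = 0.
\]
Remove $r$ integers at each finite end of $I_j$ and put them into $E$. On the remaining
interval $u$ satisfies the recurrence with characteristic polynomial
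$\sum_l \lambda_lX^l$, so it extends to a solution $U \colon \IZ \to k$. This interval has
more than $r$ elements, so $U \ne 0$. On it $a_n = 0$ implies $U_n = 0$. Finally, if $\rho$
is a zero of $\sum_l \lambda_lX^l$, then $\rho\theta$ is a root of $P_a$
by~\eqref{eq:factorization}.
\end{proof}

\subsection{Zero sets}

\begin{theorem}[Zero sets of recurrent sequences]\label{the:two-sided}
Let $a \colon \IZ \to D$ be recurrent of order at most $r$, where $r \ge 1$.

Then $\calz(a)$ is a union of at most $r! \cdot (4r^2S(r))^r$ progressions.
\end{theorem}
\begin{proof}
Put $B = 4r^2S(r)$. We first suppose that $P_a$ is unramified and that its roots lie in at
most $h$ conjugacy classes of $\calh$. We show by induction on $h$ that $\calz(a)$ is a
union of at most $B^h$ progressions.

If $a = 0$, then $\calz(a) = \IZ$. This covers $h = 0$, since for $a \ne 0$ the polynomial
$P_a$ has a root by Lemma~\ref{lem:polygon}~\eqref{lem:polygon:edges}. Now let $a \ne 0$.
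By Theorems~\ref{the:residual} and~\ref{the:Schmidt}, the set $\calz(a)$ is covered by at
most $3r^2$ points and at most $rS(r)$ progressions, on each of which one of the sequences
$U$ vanishes.

Consider such a progression $X = s + q\IZ$ with $q \ge 1$. Write
$U_n = \sum_{\rho} f_{\rho}(n)\rho^n$ with non-zero polynomials $f_{\rho}$ over $k$. If the
numbers $\rho^q$ were pairwise distinct, the vanishing of $U$ on $X$ would force every
$f_{\rho}$ to vanish on $X$. This is impossible in characteristic zero. So there are
characteristic roots $\rho \ne \rho'$ with $\rho^q = \rho'^q$.

The roots $\rho\theta$ and $\rho'\theta$ of $P_a$ are not conjugate, by
Definition~\ref{def:V}~\eqref{def:V:roots}, but their $q$-th powers agree. Hence the $q$-th
powers of the roots of $P_a$ lie in at most $h-1$ conjugacy classes. By
Lemma~\ref{lem:subsequence} the induction hypothesis applies to $(a_{s+qn})_n$. So
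$\calz(a) \cap X$ is a union of at most $B^{h-1}$ progressions. This also holds if $X$ is a
point. The induction step follows from
\[
3r^2 + rS(r)B^{h-1} \le B^h.
\]

In general every root $(\vartheta,m)$ of $P_a$ has $m \le r$. By
Lemma~\ref{lem:subsequence} the restrictions of $a$ to the $r!$ residue classes modulo $r!$
have order at most $r$ and unramified minimal polynomials. For each of them we can take
$h = r$ by Lemma~\ref{lem:polygon}~\eqref{lem:polygon:count}.
\end{proof}

\section{Proof of the main Theorem~\ref{the:main} and its corollaries}\label{sec:proof}

\begin{theorem}[Zero sets over skew fields with property (V)]\label{the:V}
Let $D$ be a skew field with property (V).
\begin{enumerate}
\item\label{the:V:sequence} The zero set of a linear recurrence sequence
$(a_n)_{n \ge 0}$ of order at most $r$ over $D$ is a union of at most $C(r)$ progressions.
\item\label{the:V:matrix} The same holds for the sequence $(xA^ny)_{n \ge 0}$, where $A$ is
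an $(r,r)$-matrix, $x$ is a row, and $y$ is a column over $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{the:V:sequence} Enlarging $D$ does not change the zero set, so we may assume that
$D$ has an admissible valuation. Write the polynomial of the recurrence as $z^lP$, where
$l \le r$ and $P$ has non-zero constant term. Then $(a_n)_{n \ge l}$ extends to a sequence
on $\IZ$ annihilated by $P$. Apply Theorem~\ref{the:two-sided} and intersect each
progression with $\{n \mid n \ge l\}$. There are at most $r$ further zeros, namely those
with $n < l$.
\\[1mm]
\eqref{the:V:matrix} The rows $x, xA, \ldots, xA^r$ are left linearly dependent.
Multiplying a dependence relation on the right by $A^ny$ gives a recurrence of order at
most $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Combine Theorem~\ref{the:examples} with Theorem~\ref{the:V}~\eqref{the:V:sequence}.
\end{proof}

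\begin{proof}[Proof of Corollary~\ref{cor:semilinear}]
Let $D((t;\alpha))$ be the skew field of twisted Laurent series, in which
$tct^{-1} = \alpha(c)$ for $c \in D$. Since $\alpha$ preserves the order, the sign of the
lowest coefficient makes it an ordered skew field. So it has property (V).

Identify $V$ with the space of rows $D^r$. Then $T(x) = \alpha(x)M$ for a matrix $M$ over
$D$, and induction gives
\[
T^n(x) = t^n \cdot x(t^{-1}M)^n.
\]
The subspace $W$ is the intersection of at most $r$ subspaces $\{w \mid wy = 0\}$ for
columns $y$ over $D$. The equation $T^n(x)y = 0$ is equivalent to $x(t^{-1}M)^ny = 0$. Now
apply Theorem~\ref{the:V}~\eqref{the:V:matrix}, and note that a non-empty intersection of
two progressions is a progression.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
Let $R \subseteq M_d(D)$, and let $a$ have order at most $r$. Let $A \in M_{rd}(D)$ be the
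block companion matrix of the recurrence. Each of the $d^2$ entries of $a_n$ is of the form
$xA^ny$, with $x$ and $y$ independent of $n$. By Theorem~\ref{the:V}~\eqref{the:V:matrix}
the set $\calz(a)$ is a finite intersection of finite unions of progressions, and hence is
such a union.

If $H \subseteq G$ is a bi-orderable subgroup of finite index $d$, then $FG$ is a free
right $FH$-module of rank $d$. Left multiplication embeds $FG$ into
$M_d(FH) \subseteq M_d\bigl(F((H))\bigr)$.
\end{proof}

\end{document}
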